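\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\bm}{\mathbf m}
\newcommand{\bp}{\mathbf p}
\newcommand{\bn}{\mathbf n}
\newcommand{\pl}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}

\title{\bf MIRRORS, WIDTH AND THE SECOND NEUMANN EIGENVALUE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the second Neumann eigenvalue of a convex planar domain is simple if the ratio of its diameter to its width is at least $1.85$. The best previous constant was $3.06$. For centrally symmetric domains we obtain the sharp constant $\sqrt2$, conjectured by Ba\~nuelos and Burdzy. We also extend the simplicity theorem of Atar and Burdzy, which applies to rounder domains: it is enough to stop the mirror of a mirror coupling from winding in one of the two directions.
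\end{abstract}

AMS Subject classification. Primary: 35P15, Secondary: 35J05, 60H30.

\medskip
Keywords: Neumann eigenvalues, multiplicity, convex domains, mirror coupling

\section{Introduction}

We will give new conditions under which the second eigenvalue $\mu_2$ of the Neumann Laplacian in a bounded convex planar domain $D$ is simple. The multiplicity of $\mu_2$ is at most two \cite{nad}, and it equals two for the disc and the square. Apart from results on special shapes, such as triangles \cite{siu}, isosceles trapezoids and kites \cite{deng}, two kinds of sufficient conditions are known.

The first kind asks that $D$ be long. Let $d$ be its diameter and $w$ its minimal width. Ba\~nuelos and Burdzy \cite[Proposition 2.4]{bb} proved simplicity when $d/w>4j_0/\pi\approx3.06$, where $j_0$ is the first zero of $J_0$, and they halved this constant for certain domains with a line of symmetry. They conjectured that $d/w>\sqrt2$ suffices, which the square shows to be best possible. Hu \cite{hu} recently restated the conjecture and extended their theorem to higher eigenvalues and dimensions, with the same constant for $\mu_2$ in the plane. We lower $3.06$ to $1.85$ for all convex domains, and we prove the conjecture, with its case of equality, for centrally symmetric ones. We do not settle the conjecture for general domains with $\sqrt2<d/w<1.85$.

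The second kind comes from mirror couplings of reflected Brownian motions. Atar and Burdzy used them for lip domains in \cite{ab04} (see \cite{roh} for an analytic proof) and for a class of smooth convex domains in \cite{ab08}. In the latter paper, five geometric assumptions on two families of chords yield two barriers. These trap the mirror in a ``Lyapunov set,'' and simplicity follows. We show that one barrier is enough, whatever its shape, provided that it contains no axis of symmetry of $D$. This contains the main theorem of \cite{ab08}. It also gives a short explicit criterion in terms of midpoints of parallel chords, which applies to domains that violate the assumptions of \cite{ab08}.

Much of the earlier work was motivated by the ``hot spots'' conjecture. A recent preprint of OpenAI \cite{oai} proves that conjecture for smooth simply connected planar domains, for simple and double eigenvalues alike, so it leaves the multiplicity undecided. Li \cite{li} extended the result to rough domains and deduced that, when $\mu_2$ is double, two eigenfunctions form a homeomorphism $\Phi$ of $\ol D$ into the plane. Our results on mirrors use this theorem. It gives the coupled processes $X,Y$ a continuous angle $\arg(\Phi(Y)-\Phi(X))$, and a single barrier forces this angle to have a minimum, which we rule out.

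The results on $d/w$ use neither couplings nor these preprints. If $\mu_2$ is double, we find a point $z\notin D$, possibly at infinity, and an eigenfunction that has one sign on the part of $\pl D$ visible from $z$ and the other sign on the rest. We then pair it with a Bessel function centered at $z$. Bessel comparison functions were used for the hot spots problem by Miyamoto \cite{miy}.

Section \ref{s2} contains the statements. In Section \ref{s3} we recall the mirror coupling and construct a Lyapunov set with one barrier. Section \ref{s4} derives simplicity from such a set, Section \ref{s5} deals with the ratio $d/w$, and Section \ref{s6} gives examples.

\section{Assumptions and the main results}\label{s2}

Throughout, $D\subset\R^2=\mathbb C$ is a bounded convex domain, $\mu=\mu_2$, $k=\sqrt\mu$, and $E$ is the real eigenspace of $\mu$. The inward unit normal is $\bn$, and $\nu=-\bn$. Our first result needs no smoothness.

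\begin{theorem}\label{tw}
(i) If $kw\le2.6$ then $\mu_2$ is simple. In particular, $\mu_2$ is simple if $d\ge1.85\,w$.

(ii) If $D$ is centrally symmetric and $d\ge\sqrt2\,w$ then $\mu_2$ is simple, unless $D$ is a square.
\end{theorem}

For the other results, let $D$ be strictly convex with $C^2$ boundary. Put $\bm=e^{i\theta}$, $\bp=i\bm$ and $\ell(\theta,c)=\{x:x\cdot\bm=c\}$. Let $\MM$ be the set of $(\theta,c)\in\R^2$ for which this line meets $D$. We identify points of $\MM$ with lines, but we do not reduce $\theta$ modulo $2\pi$.

A {\it state} is a triple $(x,y,\theta)$ with $x,y\in\ol D$ and $y-x=r\bm$, $r>0$. Its {\it mirror} is the point $(\theta,\bm\cdot(x+y)/2)$ of $\MM$, which represents the line of symmetry of $x$ and $y$. A nonempty, relatively closed set $\LL\subset\MM$ is a {\it Lyapunov set} if, from every initial state with mirror in $\LL$, the mirror of the coupling described in Section \ref{s3} stays in $\LL$ until the coupling time, a.s.

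\begin{theorem}\label{tl}
Suppose that $D$ has a Lyapunov set on which $\theta$ is bounded below or bounded above, and whose boundary in $\MM$ contains no axis of symmetry of $D$. Then $\mu_2$ is simple.
\end{theorem}

The condition on axes cannot be dropped, since a diameter of a disc is by itself a Lyapunov set.

Theorem \ref{tl} contains Theorem 2.1 of \cite{ab08}. Indeed, under the assumptions of that paper, its Theorem 3.1 provides a Lyapunov set on which $\theta$ is bounded on both sides. Each chord in the boundary of that set either fails to be normal to $\pl D$ at one of its ends, or has a side on which no boundary point reflects into $\ol D$. Such a chord is not an axis of symmetry.

We now give explicit conditions. Let $\pl D$ be $C^\infty$ with positive curvature. For given $\theta$ we use the coordinates $\xi=x\cdot\bm$ and $\eta=x\cdot\bp$, and words such as ``left'' and ``height'' refer to them. The chord of $\ol D$ at height $\eta\in[\eta_-(\theta),\eta_+(\theta)]$ is $a(\eta)\le\xi\le b(\eta)$. Put
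$$\sigma=(a+b)/2,\qquad\omega=(b-a)/2 .$$
Primes denote derivatives in $\eta$. Near $\eta_\pm$, the Morse lemma shows that $a$ and $b$ are the values of one smooth function at $\pm|\eta-\eta_\pm|^{1/2}$. Hence $\sigma$ and $\omega^2$ are smooth in $(\theta,\eta)$ up to the endpoints, and $(\omega^2)'\ne0$ there.

Let $\ell_0$ be the perpendicular bisector of the longest chord in the direction $\theta=0$. Let $\delta$ be the larger of the acute angles between $\ell_0$ and the normals at the two points of $\ell_0\cap\pl D$.

\begin{assumption}\label{a1}
For every $\theta\in[0,\delta]$ we have $\sigma'>0$ on $[\eta_-,\eta_+]$.
\end{assumption}

\begin{assumption}\label{a2}
If $Q\in\pl D$ and $\nu(Q)=\pm ie^{i\theta}$ with $\theta\in[0,\delta]$, then $x\mapsto|x-Q|$ has only one critical point on $\pl D\setminus\{Q\}$.
\end{assumption}

Assumption \ref{a2} holds if all centers of curvature lie in $D$. In that case the critical points of $|x-z|^2$ on $\pl D$ are nondegenerate for every $z\notin D$, so there are always two of them.

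\begin{theorem}\label{tm}
Under Assumptions \ref{a1} and \ref{a2}, $\mu_2$ is simple.
\end{theorem}

\section{Mirror coupling analysis}\label{s3}

We take the following facts from \cite{ab04} and \cite[Section 3]{ab08}. Let $W$ be a planar Brownian motion. The mirror coupling is the solution of
$$dX=dW+\bn(X)\,dL,\qquad dY=dW-2\bm\,(\bm\cdot dW)+\bn(Y)\,dM,$$
where $Y-X=r\bm$, $r=|Y-X|$, and $L,M$ are the boundary local times. The solution exists up to the coupling time $\zeta$, after which we set $Y=X$. Both processes are reflected Brownian motions. With $\theta$ chosen continuously, we have for $t<\zeta$
\begin{gather}
dr=-2\bm\cdot dW+\bm\cdot(\bn(Y)\,dM-\bn(X)\,dL),\label{dr}\\
r\,d\theta=\bp\cdot(\bn(Y)\,dM-\bn(X)\,dL),\label{dth}\\
dc-(\bp\cdot X)\,d\theta=\tfrac12\bm\cdot(\bn(X)\,dL+\bn(Y)\,dM).\label{dc}
\end{gather}
Formula \eqref{dth} is in \cite[Lemma 3.1]{ab08}, and the other two follow from It\^o's formula. By strict convexity, $\bm\cdot\bn(X)>0$ when $X\in\pl D$, and $\bm\cdot\bn(Y)<0$ when $Y\in\pl D$.

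In the rest of this section Assumptions \ref{a1} and \ref{a2} are in force. Let $P$ and $Q$ be the lower and upper ends of the chord cut out by a mirror. When the mirror moves with velocity $(\dot\theta,\dot c)$, its point at height $s$ moves to the right with speed $\dot c-s\dot\theta$.

Let $\eta$ be the common height of $X$ and $Y$. If $X\in\pl D$ then its first coordinate is $a(\eta)$, and $\sigma(\eta)\ge c$ because $Y\in\ol D$. If $Y\in\pl D$ then its first coordinate is $b(\eta)$, and $\sigma(\eta)\le c$. By \eqref{dth} and \eqref{dc}, reflection moves the mirror in the direction
\begin{equation}\label{push}
(\dot\theta,\ \dot c-\eta\dot\theta)=(e'(\eta),\ c-e(\eta)),
\end{equation}
where $e=a$ for $X$ and $e=b$ for $Y$. The speed at height $s$ is then $c-e(\eta)-(s-\eta)e'(\eta)$. Since $a$ is convex and $b$ is concave, reflection of $X$ moves $P$ and $Q$ to the right, and reflection of $Y$ moves them to the left.

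\bigskip\noindent{\it Construction of the barrier}

\medskip
As in \cite{ab08}, the barrier consists of an integral curve continued by rotations about boundary points. Let $\Sigma$ be the set of mirrors with $\sigma(\eta_-)\le c\le\sigma(\eta_+)$ and with $\theta$ in a neighborhood of $[0,\delta]$ on which $\sigma'>0$. Its right edge consists of lines normal to $\pl D$ at $Q$, and its left edge of lines normal at $P$. On $\Sigma$ define $\eta_*$ by $\sigma(\eta_*)=c$, write $\omega_*=\omega(\eta_*)$ and $\omega_*'=\omega'(\eta_*)$, and consider the vector field $V$ given by
$$\dot\theta=-\omega_*\omega_*',\qquad\dot c-\eta_*\dot\theta=\omega_*^2 .$$
It is smooth up to the edges and has no zeros. In the interior of $\Sigma$, the speed at height $s$ is $\omega_*\Lambda(s)$, where
$$\Lambda(s)=\omega_*+\omega_*'(s-\eta_*).$$
By strict concavity of $\omega$, we have $\Lambda>0$ on $[\eta_-,\eta_+]$. So $V$ moves the whole chord to the right.

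\begin{lemma}\label{ltraj}
The trajectory of $V$ through $\ell_0$ reaches the right edge of $\Sigma$ in finite positive time and the left edge in finite negative time. It meets both edges transversally, at angles $\theta\in(0,\delta)$.
\end{lemma}

\begin{proof}
Wherever $\omega_*'=0$ we have $\dot\theta=0$ and $\dot c>0$. There $\eta_*$ increases, and so $\omega_*'$ has a negative time derivative. Since $\omega_*'=0$ at $\ell_0$, it follows that $\omega_*'<0$ and $\dot\theta>0$ at positive times.

Write $\nu(Q)=ie^{i\theta_Q}$. The point $Q$ moves clockwise, so $\theta_Q$ decreases strictly from a value not exceeding $\delta$. A mirror in $\Sigma$ does not pass to the right of the highest point of $\ol D$, so $\theta\le\theta_Q$. Thus $0<\theta<\delta$. If the trajectory never met an edge, the monotonicity of $\theta$ and $Q$ would make it converge to a zero of $V$. The edge it meets is the right one, since $\omega_*\omega_*'>0$ on the left one.

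On the right edge, $V$ is a counterclockwise rotation about $Q$, whereas $Q$ moves with nonzero speed along the edge. This gives transversality. Negative times are treated by turning the picture through the angle $\pi$.
\end{proof}

We continue the trajectory beyond the right edge by rotating the line counterclockwise about $Q$ until it becomes tangent to $\pl D$. We call this family of lines a {\it right fan}. A {\it left fan}, centered at $P$, is attached in the same way at the other end. Let $\Gamma\subset\MM$ be the resulting curve. Its chords sweep $D$ once from left to right, and $\theta$ is bounded on it. Hence $\Gamma$ divides the strip $\MM$ into two parts, on each of which $\theta$ is bounded on one side.

\begin{lemma}\label{lfan}
Consider a right fan issuing from the edge of $\Sigma$ at an angle in $(0,\delta)$. For each of its lines, every boundary point to the left of the line reflects to a point outside $\ol D$. The same holds for left fans, with the sides exchanged.
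\end{lemma}

\begin{proof}
Let $\rho(t)$, $|t|<\pi/2$, be the length of the chord from $Q$ that makes the counterclockwise angle $t$ with $\bn(Q)$, and let $\rho=0$ otherwise. For the normal line itself, $c=\sigma(\eta_+)>\sigma(\eta)$ for all $\eta<\eta_+$. This is the assertion for that line, and it says that $\rho(-t)>\rho(t)$ for $0<t<\pi/2$. By Assumption \ref{a2}, $\rho$ first increases and then decreases, so it is strictly decreasing on $[0,\pi/2]$. For the line at angle $t_0>0$, a left boundary point at angle $t_0-t$ reflects to the angle $t_0+t$, and
$$\rho(t_0-t)\ge\rho(|t_0-t|)>\rho(t_0+t).\qedhere$$
\end{proof}

\noindent{\it Invariance}

\begin{theorem}\label{tinv}
The closure of one of the two components of $\MM\setminus\Gamma$ is a Lyapunov set, and $\Gamma$ contains no axis of symmetry of $D$.
\end{theorem}

\begin{proof}
The second claim follows from $\sigma'>0$ on $\Sigma$ and from Lemma \ref{lfan} on the fans.

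The trajectories of $V$ near the one through $\ell_0$, continued by their own fans, fill a neighborhood of $\Gamma$. Label each of these curves by the counterclockwise arclength coordinate $G$ of the center of its right fan, with $G=0$ on $\Gamma$. The function $G$ is smooth on either side of each edge of $\Sigma$. It is $C^1$ across the edges, because from both sides its derivative in the transversal direction $V$ is zero. Also $dG\ne0$.

The level curves of $G$ move every interior point of the chord with nonzero speed. So $dG$ does not vanish on a counterclockwise rotation about such a point. It is positive on these rotations in the right fans, hence everywhere. It follows that on the right [left] fans $G$ increases when $Q$ [$P$] moves counterclockwise. In the interior of $\Sigma$, it follows that $dG$ is a positive multiple of
$$\omega_*\,d\theta+\omega_*'\,(dc-\eta_*\,d\theta),$$
since this form vanishes on $V$ and equals $\Lambda(s)>0$ on the rotation about the point at height $s$.

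We claim that $dG\ge0$ on each direction \eqref{push} that can occur. On a right fan only $Y$ can be on the boundary, by Lemma \ref{lfan}, and its reflection moves $Q$ to the left, that is, counterclockwise. Left fans are similar. In the interior of $\Sigma$, the value of the above form on \eqref{push} is
$$F_e(\eta)=e'(\eta)\Lambda(\eta)+\omega_*'\,(c-e(\eta)).$$
For both $e=a$ and $e=b$,
$$F_e'=e''\Lambda,\qquad F_e(\eta_*)=\sigma'(\eta_*)\,\omega_*>0 .$$
Reflection of $X$ requires $\eta\ge\eta_*$, and $F_a$ is nondecreasing. Reflection of $Y$ requires $\eta\le\eta_*$, and $F_b$ is nonincreasing. This proves the claim.

The mirror process is continuous and locally of bounded variation, so $G$ is nondecreasing along it while it is near $\Gamma$. Hence it cannot leave the closed side of $\Gamma$ on which $G\ge0$.
\end{proof}

\section{Multiplicity of the second eigenvalue}\label{s4}

Theorem \ref{tm} follows from Theorems \ref{tl} and \ref{tinv}. To prove Theorem \ref{tl} we use the following special case of \cite[Corollary 1.2]{li}, which builds on \cite{oai}.

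\begin{theorem}[Li]\label{tli}
Let $D$ be a bounded convex planar domain, and suppose that $E$ has a basis $u,v$ of two elements. Then $\Phi=u+iv$ is a diffeomorphism of $D$ onto a Jordan domain, and it extends to a homeomorphism of the closures.
\end{theorem}

We argue by contradiction. Let $\LL$ be as in Theorem \ref{tl}, and suppose that $\mu_2$ is double. Reflecting $D$ if necessary, assume that $\theta$ is bounded below on $\LL$. Choose the sign of $v$ so that $\Phi$ preserves orientation, and put $\Psi=\Phi(y)-\Phi(x)$.

The fundamental group of the set of pairs $x\ne y$ in $\ol D$ is generated by a small loop of $y$ around an interior point $x$. The nonvanishing function $\Psi/(y-x)$ has winding number zero along this loop, so it has a continuous argument $\chi(x,y)$. Thus
$$\Theta=\theta+\chi$$
is a continuous argument of $\Psi$ on the space of states. Let $T$ be the set of states with mirror in $\LL$. Along the coupling, $e^{\mu t/2}\Psi_t$ is a martingale that vanishes for $t\ge\zeta$.

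\begin{lemma}\label{lmin}
The function $\Theta$ attains its minimum on $T$.
\end{lemma}

\begin{proof}
Take $r_0<\pi/(2k)$ so small that $T_0=T\cap\{r\ge r_0\}$ is nonempty. On $T_0$, $\chi$ is bounded and $\theta$ is bounded below, so the sublevel sets of $\Theta$ in $T_0$ are compact. Let $\beta$ be the minimum of $\Theta$ on $T_0$.

Suppose that some state in $T$ has $\Theta<\beta$, and start the coupling there. Choose $\gamma\le\beta$ with $\gamma-\pi<\Theta_0<\gamma$. Let $\tau$ be the minimum of $\zeta$ and the exit time of $\Theta$ from $(\gamma-\pi,\gamma)$. The process $f=-\operatorname{Im}(e^{-i\gamma}\Psi)$ is bounded, positive before $\tau$, and zero at $\tau$. Hence
\begin{equation}\label{surv}
0<f_0=e^{\mu t/2}\,\EE[f_t;\tau>t]\le Ce^{\mu t/2}\,\PP(\tau>t).
\end{equation}

Before $\tau$ the state lies in $T\setminus T_0$, so $r<r_0$. The function $g(r)=\cos(\pi(r_0-r)/(4r_0))$ is increasing on $[0,r_0]$, with values in $[2^{-1/2},1]$, and $2g''=-\lambda g$ for $\lambda=\pi^2/(8r_0^2)$. The local time terms in \eqref{dr} are nonpositive, so $e^{\lambda t}g(r_t)$, stopped at $\tau$, is a supermartingale. Therefore $\PP(\tau>t)\le\sqrt2\,e^{-\lambda t}$. As $\lambda>\mu/2$, this contradicts \eqref{surv} for large $t$.
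\end{proof}

Let $\beta=\min_T\Theta$ and $\psi=\operatorname{Im}(e^{-i\beta}\Phi)\in E$. Write $R_\ell$ for the reflection in $\ell$. Let $\mathcal S$ be the set of lines $\ell$ meeting $D$ such that $\psi\circ R_\ell=\psi$ on the convex set $D\cap R_\ell D$. It is closed in the space of lines meeting $D$. The next two lemmas adapt an argument from the proof of Proposition 4.2 of \cite{ab08}.

\begin{lemma}\label{ldisc}
The set $\mathcal S$ is discrete.
\end{lemma}

\begin{proof}
Suppose that $\ell_j\to\ell$ in $\mathcal S$ with $\ell_j\ne\ell$. Near a point of $\ell\cap D$, the function $\psi$ is invariant under the nontrivial rigid motions $R_{\ell_j}R_\ell$, which tend to the identity. Passing to a subsequence, we obtain $K\cdot\nabla\psi=0$ there, where $K\ne0$ generates a rotation or a translation. By analyticity this holds in all of $D$.

Since $\psi\in C^1(\ol D)$ and $\pl_\nu\psi=0$, the tangential derivative of $\psi$ vanishes at each boundary point where $K$ has a nonzero tangential component. By strict convexity, this excludes at most two points. So $\psi$ is constant on $\pl D$, and $\Phi(\pl D)$ lies in a line. This contradicts Theorem \ref{tli}.
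\end{proof}

\begin{lemma}\label{lstill}
If the coupling starts from a state in $T$ with $\Theta=\beta$, then its mirror belongs to $\mathcal S$ and does not move before $\zeta$, a.s.
\end{lemma}

\begin{proof}
Stop the martingale
$$e^{\mu t/2}(\psi(Y_t)-\psi(X_t))=e^{\mu t/2}|\Psi_t|\sin(\Theta_t-\beta)$$
when $\Theta$ reaches $\beta+\pi/2$. It is then nonnegative and starts at zero, so it vanishes identically. Thus $\Theta_t=\beta$ and $\psi(X_t)=\psi(Y_t)$ for all $t<\zeta$.

Fix a rational $s>0$. On $\{s<\zeta\}$ both processes are in $D$ at time $s$, a.s. For a short time afterwards the mirror is a fixed line $\ell$, and $X$ is a Brownian motion that stays in the zero set of the analytic function $\psi\circ R_\ell-\psi$. A Brownian motion avoids any given null set at all positive rational times. Hence this function is identically zero, that is, $\ell\in\mathcal S$. By continuity, the mirror is in $\mathcal S$ at all times before $\zeta$. By Lemma \ref{ldisc}, it is constant.
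\end{proof}

\begin{proof}[Proof of Theorem \ref{tl}]
Let $\ell$ be the mirror of a minimizing state. The states with this mirror form a connected subset of $T$. On it $\psi(x)=\psi(y)$, because $\ell\in\mathcal S$, so $\Theta\in\beta+\pi\mathbb Z$. Hence all these states are minimizing.

If $\ell$ is not an axis of symmetry of $D$, then some $A\in\pl D$ has $R_\ell A\in D$. Start the coupling from these two points. The process at $A$ gains local time before the other one reaches $\pl D$, so the mirror moves, by \eqref{dc}. This contradicts Lemma \ref{lstill}.

So $\ell$ is an axis of symmetry, and by hypothesis it is an interior point of $\LL$. Take a state with mirror $\ell$ and $x,y\in D$. Then $z\mapsto\arg(\Phi(z)-\Phi(x))$ has a local minimum at $z=y$. This is impossible, because $\Phi$ is an open map.
\end{proof}

\section{The ratio of diameter to width}\label{s5}

In this section $D$ is any bounded convex domain. Elements of $E$ are continuous on $\ol D$. If $\psi\in E$, and $h$ solves $\Delta h+\mu h=0$ near $\ol D$, then Green's formula gives
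\begin{equation}\label{green}
\int_{\pl D}\psi\,\pl_\nu h=0 .
\end{equation}
We will also use the bound $kd\le2j_0$, which goes back to Cheng \cite{cheng}; see \cite{bb,kro} for convex domains. The sign pattern in the next lemma is familiar from multiplicity bounds; compare \cite{nad,li}.

\begin{lemma}\label{larc}
A nonzero $\psi\in E$ does not vanish identically on any arc of $\pl D$. There is a unique closed arc $I(\psi)$, neither a point nor all of $\pl D$, such that $\psi\ge0$ on $I(\psi)$ and $\psi\le0$ on the rest of $\pl D$. Its endpoints depend continuously on $\psi$.
\end{lemma}

\begin{proof}
If $\psi$ vanished on an arc, its extension by zero across that arc would be a weak solution of $\Delta\psi+\mu\psi=0$. This contradicts analyticity.

If $\psi\le0$ on $\pl D$, then $\psi^+$ is a nonzero element of $H^1_0(D)$ with Rayleigh quotient $\mu$. This is impossible, as $\mu_2$ is smaller than the first Dirichlet eigenvalue \cite{fil}. The same applies to $-\psi$, so $\psi$ takes both signs on $\pl D$. By Courant's theorem, $\{\psi>0\}$ and $\{\psi<0\}$ are connected. Hence the sign of $\psi$ cannot alternate at four boundary points, and the arc exists. It is unique by the first claim. Continuity follows from uniqueness and compactness.
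\end{proof}

Call a function on $\pl D$ {\it unimodal} if it is nondecreasing along one arc and nonincreasing along the complementary arc.

\begin{lemma}\label{lmatch}
Suppose that $\dim E\ge2$.

(a) Every point of $\pl D$ is the initial point, in the counterclockwise sense, of some arc $I(\psi)$.

(b) If $q$ is bounded and unimodal, there are $\lambda\in[\inf q,\sup q]$ and a nonzero $\psi\in E$ such that $(q-\lambda)\psi\ge0$ a.e.\ on $\pl D$.
\end{lemma}

\begin{proof}
Parametrize $\pl D$ by $\R/\mathbb Z$, and let $u,v\in E$ be independent. Write $I(u\cos\beta+v\sin\beta)=[s_1(\beta),s_2(\beta)]$, with continuous real functions satisfying $0<s_2-s_1<1$. Since $I(-\psi)$ is the arc complementary to $I(\psi)$, there is an integer $j$ with
$$s_1(\beta+\pi)=s_2(\beta)+j,\qquad s_2(\beta+\pi)=s_1(\beta)+j+1 .$$
Hence $s_1(\beta+2\pi)=s_1(\beta)+2j+1$. So $s_1$ tends to infinities of opposite signs as $\beta\to\pm\infty$, which proves (a).

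For (b), suppose first that $q$ is continuous and strictly monotone on both arcs. Then $\{q\ge\lambda\}=[t_1(\lambda),t_2(\lambda)]$, where $t_1,t_2$ are continuous and $t_2-t_1$ decreases from $1$ to $0$. Consider the functions
$$s_1(\beta)-t_1(\lambda),\qquad(s_2-s_1)(\beta)-(t_2-t_1)(\lambda)$$
on the rectangle $[-B,B]\times[\min q,\max q]$, with $B$ large. The first has opposite signs on the sides $\beta=\pm B$, and the second has opposite signs on the other two sides. By the Poincar\'e--Miranda theorem they have a common zero. There $I(\psi)=\{q\ge\lambda\}$, as required.

A general $q$ is the a.e.\ limit of such functions $q_n$, with values in $[\inf q-1/n,\sup q+1/n]$. Normalize the corresponding $\psi_n$ and pass to a subsequence along which $\psi_n$ and $\lambda_n$ converge.
\end{proof}

Write $J_1=N\sin\phi$ and $Y_1=-N\cos\phi$ for the Bessel functions of order one, with $N>0$ and $\phi(0)=0$. The Wronskian formula gives $\phi'(r)=2/(\pi rN^2)$, and $rN^2$ decreases to $2/\pi$ \cite[\S13.74]{wat}. Thus $\phi$ is convex and $0<\phi'<1$ on $(0,\infty)$. Also $\phi(j_1)=\pi$, where $j_1=3.8317\ldots$ is the first positive zero of $J_1$. Recall that $j_0=2.40482\ldots$

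\begin{lemma}\label{lbes}
If $r_1\ge0$ and $r_2=(j_0^2+(r_1+2.6)^2)^{1/2}$, then $\phi(r_2)<\phi(r_1)+\pi$.
\end{lemma}

\begin{proof}
If $r_1\ge2.5$ then $(r_1+\pi)^2-(r_1+2.6)^2>0.54\cdot10.74>j_0^2$. So $r_2<r_1+\pi$, and the claim follows from $\phi'<1$.

For $r_1\le2.5$ it suffices, again because $\phi'<1$, to show that the convex function $g(r_1)=r_2-j_1$ is smaller than $\phi(r_1)$. We have
$$g(0)<0,\qquad g(0.38)<0,\qquad g(1.2)<0.666,\qquad g(2.5)<1.808 .$$
This settles the interval $[0,0.38]$. The tabulated values
\begin{align*}
J_1(1)&=0.44005,&Y_1(1)&=-0.78121,\\
J_1(1.5)&=0.55794,&Y_1(1.5)&=-0.41231
\end{align*}
give, to within $10^{-4}$,
$$\phi(1)=0.5130,\quad\phi'(1)=0.7919,\quad\phi(1.5)=0.9344,\quad\phi'(1.5)=0.8818 .$$
The tangent line to $\phi$ at $1$ exceeds $0.02$ at $0.38$ and $0.670$ at $1.2$. The tangent line at $1.5$ exceeds $0.669$ at $1.2$ and $1.815$ at $2.5$. By convexity of $g$, these lines lie above $g$ on $[0.38,1.2]$ and $[1.2,2.5]$, respectively. Both lie below $\phi$.
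\end{proof}

\begin{proof}[Proof of Theorem \ref{tw}(i)]
The second statement follows from the first, since $2j_0/1.85<2.6$. Scale so that $k=1$, and suppose that $w\le2.6$ and $\dim E\ge2$. As $d\le2j_0$, we can choose coordinates in which
$$D\subset(-j_0,j_0)\times(-w/2,w/2)$$
and the vertical axis contains a point $z_0\in D$. As $x$ goes around $\pl D$, the vector $\nu/((x-z_0)\cdot\nu)$ goes monotonically around the boundary of the polar body of $D-z_0$. Its second coordinate
$$q=\frac{\nu_2}{(x-z_0)\cdot\nu}$$
is therefore bounded and unimodal. Take $\lambda$ and $\psi$ from Lemma \ref{lmatch}(b).

We will find a solution $h$ of $\Delta h+h=0$ near $\ol D$ such that $\pl_\nu h$ is, a.e., the product of $q-\lambda$ and a function of constant strict sign. Then \eqref{green} forces $(q-\lambda)\psi=0$ a.e. But $q>0$ on one arc and $q<0$ on another, so $q\ne\lambda$ on some arc. This contradicts Lemma \ref{larc}.

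If $\lambda=0$, take $h=\sin x_2$. Then $\pl_\nu h=\nu_2\cos x_2$, and $\cos x_2>0$ on $\ol D$.

If $\lambda\ne0$, let $z=z_0+(0,1/\lambda)$. Then
\begin{equation}\label{vis}
(x-z)\cdot\nu=-\lambda^{-1}\,(q-\lambda)\,(x-z_0)\cdot\nu .
\end{equation}
If $z$ were in $D$, the left side would be bounded below by a positive constant, which is incompatible with $\lambda\in[\inf q,\sup q]$. So $z\notin D$. Write $z=(0,t)$, put $r_1=\max(|t|-w/2,0)$, and let $r_2$ be as in Lemma \ref{lbes}. Then $r_1\le|x-z|\le r_2$ on $\ol D$, and $|x-z|=r_1$ at one point at most. Let $h(x)=H(|x-z|)$, where
$$H=J_0\cos\phi(r_1)+Y_0\sin\phi(r_1).$$
This function is smooth near $\ol D$, because $H=J_0$ when $r_1=0$. By Lemma \ref{lbes},
$$H'=-N\sin(\phi-\phi(r_1))<0\quad\text{on }(r_1,r_2].$$
Since $\pl_\nu h=H'(|x-z|)\,(x-z)\cdot\nu/|x-z|$, formula \eqref{vis} shows that $h$ has the required property.
\end{proof}

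For part (ii) we need a sharp upper bound. As in \cite{cheng}, the test function consists of two bumps at the ends of a diameter, but ours are products of cosines.

\begin{lemma}\label{lup}
If $D$ is centrally symmetric and $d\ge\sqrt2\,w$, then $kw<\pi$ unless $D$ is a square.
\end{lemma}

\begin{proof}
Let $R=d/2$ and $\sin\alpha=w/d$, so that $0<\alpha\le\pi/4$. Choose coordinates $(\xi,\eta)$ with an end of a diameter at the origin and the center of $D$ at $(R,0)$. Then $D\subset\{\xi>0\}$. By symmetry, $D$ contains the open disc $B$ with center $(R,0)$ and radius $R\sin\alpha$. Put
$$a=\frac\pi{2R},\qquad b=a\cot\alpha\ge a,\qquad h=\cos a\xi\,\cos b\eta .$$
Then $a^2+b^2=\pi^2/w^2$, and $h>0$ on the rectangle $\Pi=\{0<\xi<R,\ |\eta|<R\tan\alpha\}$.

Our test function equals $h$ on $D\cap\Pi$, vanishes on the rest of $D\cap\{\xi\le R\}$, and is odd about the center. It is Lipschitz and has mean zero. So it is enough to show that $\int_{D\cap\Pi}F<0$, where
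$$F=|\nabla h|^2-\frac{\pi^2}{w^2}h^2=\operatorname{div}(h\nabla h)=h^2\big(a^2(\tan^2a\xi-1)+b^2(\tan^2b\eta-1)\big).$$

Let $S=\{0<\xi<R,\ |\eta|<\xi\tan\alpha\}$ and $U=(D\cap\Pi)\cup S$. The slanted sides of the triangle $S$ touch $B$ at $(R\cos^2\alpha,\pm R\sin\alpha\cos\alpha)$. Since $\ol D$ contains $B$ and the origin, every point of $S\setminus D$ has $\xi\ge R\cos^2\alpha$ and $|\eta|\ge R\sin\alpha\cos\alpha$. At such a point both $a\xi$ and $b|\eta|$ are at least $(\pi/2)\cos^2\alpha\ge\pi/4$. Thus $F>0$ a.e.\ on $S\setminus D$, and
\begin{equation}\label{fill}
\int_{D\cap\Pi}F\le\int_UF=\int_{\pl U\cap\Pi}h\,\pl_\nu h .
\end{equation}
Here $\nu$ is the outer normal of $U$, and we used that $h=0$ on $\pl U\cap\pl\Pi$, except at the origin.

A point $x=(\xi,\eta)$ of $\pl U\cap\Pi$ lies outside $S$, so $b|\eta|\ge a\xi$. With $g(t)=(\tan t)/t$, we can write
$$-\frac{\nabla h}h=b^2g(b\eta)\,\big(x-(\xi',0)\big),\qquad\xi'=\xi\Big(1-\frac{a^2g(a\xi)}{b^2g(b\eta)}\Big).$$
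The function $g$ is even and increases on $(0,\pi/2)$, so $0\le\xi'<R$. For a.e.\ such $x$, the vector $\nu$ is an outer normal to one of the convex sets $D$ and $S$. Both sets contain $(\xi',0)$ in their closure, and in their interior if $\xi'>0$. Hence $\pl_\nu h\le0$, with strict inequality unless $a=b$ and $|\eta|=\xi$.

It follows that $\int_{D\cap\Pi}F\le0$. Equality requires that $\alpha=\pi/4$, that $S\subset\ol D$, and that $\pl U\cap\Pi$ lie on the sides of $S$. Then $D\cap\Pi=S$. By convexity $D\cap\{\xi<R\}=S$, and $D$ is a square.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tw}(ii)]
Suppose that $D$ is not a square and $\dim E\ge2$. Put the center at the origin, with $D\subset\{|x_2|<w/2\}$. The space $E$ splits into even and odd functions. A nonzero even $\psi$ would have $I(\psi)=-I(\psi)$, which no proper arc satisfies. So every $\psi\in E$ is odd, and $I(\psi)$ has antipodal endpoints.

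By Lemma \ref{lmatch}(a), we can choose $\psi$ so that $I(\psi)$ starts at a point where $x_1$ is maximal. Then $\psi\nu_2\ge0$ a.e., and by Lemma \ref{larc} this function is not a.e.\ zero. Lemma \ref{lup} gives $\cos kx_2>0$ on $\ol D$. This contradicts \eqref{green} with $h=\sin kx_2$.
\end{proof}

\section{Examples}\label{s6}

\begin{example}
Using a linear test function in Theorem \ref{tw}(i), we see that $\mu_2$ is simple if some coordinate has standard deviation at least $w/2.6$ under the uniform distribution on $D$. Consider the nonsymmetric domain of \cite[Example 5.1]{ab08}, which is treated there by means of sixteen special boundary points and an approximation argument. It has $w\le2+\sqrt2$, and direct integration gives
$$|D|\approx15.74,\qquad\int_Dx_1\approx1.00,\qquad\int_Dx_1^2\approx33.42 .$$
So $x_1$ has variance greater than $2.1$, and $kw<2.4$. Hence $\mu_2$ is simple.
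\end{example}

\begin{example}
Take an ellipse with semiaxes $A>B$ and major axis in the direction $e^{i\pi/4}$. Then $\delta=\arctan(A^2/B^2)-\pi/4<\pi/4$, and $\sigma$ is linear with positive slope for $\theta\in[0,\delta]$. So Assumption \ref{a1} holds. If $A/B<\sqrt2$, all centers of curvature lie inside and Theorem \ref{tm} applies. The remaining ellipses fall under Theorem \ref{tw}(ii).
\end{example}

\begin{example}
We finally show that Theorem \ref{tl} is strictly more general than the theorem of \cite{ab08}. Let $D_\eps$ be bounded by the curve $(1+\eps f(t))\,ie^{it}$, where
$$f(t)=-\sin2t+2\cos3t+2\cos4t .$$
The midpoint function depends smoothly on $\eps$ and vanishes for $\eps=0$. After an affine rescaling of the range of $\eta=\cos s$, the quotient $\sigma/\eps$ converges in $C^1$, uniformly in $\theta$, to
$$C_\theta(\eta)=\frac{f(\theta-s)-f(\theta+s)}{2\sin s}=2\eta\cos2\theta+2(4\eta^2-1)\sin3\theta+8\eta(2\eta^2-1)\sin4\theta .$$
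Since $C_0'=2$ and $\delta=O(\eps)$, Assumption \ref{a1} holds for small $\eps>0$. So does Assumption \ref{a2}, as the centers of curvature are close to the origin.

In any coordinate system, Assumption 2.2 of \cite{ab08} and its primed version also require a mirror of the opposite type, one with no lower right and no upper left hinge. In our notation, it must satisfy $\sigma>c$ at right boundary points with $b'>0$, and $\sigma<c$ at left boundary points with $a'>0$. If such mirrors existed along a sequence $\eps\to0$, we would have $c=O(\eps)$ and, for some limiting $\theta$,
$$\eta\,(C_\theta(\eta)-C_\theta(0))\le0,\qquad|\eta|\le1 .$$
Divide by $\eta^2$, and let $\eta\to0$ and $\eta=\pm1$. This gives
$$4|\sin4\theta|\le-\cos2\theta,\qquad2|\sin3\theta|\le-\cos2\theta .$$
As $\cos2\theta$ and $\sin3\theta$ have no common zero, $\cos2\theta<0$. The first inequality then gives $|\sin2\theta|\le1/8$, so $|\sin3\theta|>0.9$, contrary to the second. Thus, for small $\eps>0$, the domain $D_\eps$ satisfies our assumptions but not those of \cite{ab08}. For this particular family, simplicity can also be seen by first order perturbation of the disc; the example serves to compare the hypotheses.
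\end{example}

\end{document}
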